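\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition-no}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Conjugacy and cocycle conjugacy are Borel complete]
{A short proof that conjugacy and cocycle conjugacy of automorphisms of
$\mathcal{O}_2$ are Borel complete}
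\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardella and Lupini showed that conjugacy and cocycle conjugacy of
automorphisms of the Cuntz algebra $\OO_2$ are complete analytic, and that
they lie strictly above every Borel isomorphism relation of countable
structures. We give a short proof of a stronger statement: for every
$n\geq 2$, isomorphism of countable graphs is Borel reducible to both
relations on the approximately representable automorphisms of order $n$.
The corresponding statement for isomorphism of Kirchberg algebras is
obtained at the same time. The proof assumes no result on the complexity of
abelian groups, and it uses no Borel version of a structure theorem for
C*-algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Any two isometries whose range projections add up to the identity generate
a copy of the \emph{Cuntz algebra} $\OO_2$ \cite{Cu}. Although its
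$K$-theory vanishes, this algebra has many automorphisms of finite order,
which can be told apart by the $K$-theory of their crossed products
\cite{Iz,BS}. We are concerned with how hard it is to classify them.

For a separable unital C*-algebra $C$, we give $\Aut(C)$ the point-norm
topology, which is Polish. We call $\alpha,\beta\in\Aut(C)$ \emph{cocycle
conjugate} if $\gamma\circ\beta\circ\gamma^{-1}=\Ad(v)\circ\alpha$ for some
$\gamma\in\Aut(C)$ and some unitary $v\in C$, and \emph{conjugate} if one
can take $v=1$.

\begin{definition-no}
An equivalence relation $E$ is \emph{Borel reducible} to an equivalence
relation $F$ if $E=(f\times f)^{-1}(F)$ for a Borel map $f$ between the
underlying standard Borel spaces. We call $F$ \emph{Borel complete} if
isomorphism on every Borel class of countable structures is Borel reducible
to $F$. An analytic set is \emph{complete analytic} if every analytic set
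is its preimage under some Borel map.
\end{definition-no}

The main theorem of Gardella and Lupini \cite{GL} says that conjugacy and
cocycle conjugacy on $\Aut(\OO_2)$ are complete analytic, and that every
\emph{Borel} isomorphism relation of countable structures is Borel
reducible to them, while no reduction exists in the other direction. They
obtain this already for approximately representable automorphisms of a
given prime order, and also for isomorphism of Kirchberg algebras with
trivial $K_1$-group satisfying the Universal Coefficient Theorem (UCT). We
prove all of these assertions, for an arbitrary order $n\geq2$, and show
that the relations are in fact Borel complete; see
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

The proof in \cite{GL}, surveyed in \cite{Lu}, has three substantial parts.
The first adapts arguments of Hjorth \cite{Hj} and Downey--Montalb\'an
\cite{DM} to $p$-divisible abelian groups. The second realizes a group as
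the $K_0$-group of a Kirchberg algebra $A$, through Borel versions of
inductive limits, crossed products, and the theory of dimension groups and
their endomorphisms. The third identifies $A\otimes\OO_2$ with $\OO_2$ by
means of the Borel versions of Kirchberg's embedding and absorption
theorems from \cite{FTT1}. Since then, torsion-free abelian groups have
been shown to be Borel complete by Paolini and Shelah \cite{PS} and by
Laskowski and Ulrich \cite{LU1,LU2}, and Crittenden and Harrison-Trainor
\cite{CHT} have simplified the former proof. Substituting \cite{LU2} for
the first part gives Borel completeness in order two, but leaves the other
two parts as they are.

Our argument keeps the outline of \cite{GL}: a group is turned into a
Kirchberg algebra, whose identity automorphism is then tensored with a
model action of the kind introduced by Izumi \cite{Iz}. Each of the three
parts is replaced by a direct argument.
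\begin{itemize}
\item A graph is coded by an abelian group whose relations all have the
form $qy=b$, with $q$ prime. From \cite{LU1,LU2} we take the idea of
recognizing a basis as the complement of a union of invariant subspaces.
The use of two equivalence relations, of a system of finite partial
bijections, and of primes as labels is as in \cite{PS}. What shortens the
proof is that each subspace is taken over its own prime field. A single
$q$-th root then records it, and neither infinite divisibility nor a
reduction from groups with distinguished subgroups is needed.
\item The presentation is read as a directed graph, in a variant of a
construction of Spielberg \cite[Theorem 2.1]{Sp}. The generators of the
graph algebra are explicit operators which depend continuously on the
input.
\item A transversal argument shows that \emph{any} Borel family of mutually
isomorphic C*-algebras can be identified with one of them in a Borel way.
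Thus we never have to look inside the proof that an algebra is isomorphic
to $\OO_2$.
\end{itemize}
The external results used to construct the reduction are two selection
facts from \cite{Ke}, the basic theory of graph algebras, the K\"unneth
formula, and the Kirchberg--Phillips theorem. They are stated where they
are needed.

Section~\ref{sec:borel} contains the transversal argument. The groups are
constructed in Section~\ref{sec:groups} and the Kirchberg algebras in
Section~\ref{sec:kirchberg}. In Section~\ref{sec:main} we define the
automorphisms and prove the main theorem.

Throughout, $\omega=\{0,1,2,\dots\}$, an integer $n\geq2$ is fixed, and
\[
\Z_n=\Z/n\Z,\qquad \zeta=e^{2\pi i/n},\qquad
\Lambda=\Z[\zeta,1/n]\subseteq\mathbb{C}.
\]
Note that $1-\zeta$ is a unit of $\Lambda$, because
$\prod_{j=1}^{n-1}(1-\zeta^j)=n$. For a ring $k$ and a set $X$, we write
$kX$ for the free $k$-module with basis $X$, and $\supp v\subseteq X$ for
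the support of $v\in kX$. Unless it is called directed, a \emph{graph} is a
symmetric irreflexive relation on $\omega$. Graphs form a closed subset of
$2^{\omega\times\omega}$. Tensor products of C*-algebras are minimal.

\section{Parametrizing algebras and automorphisms}\label{sec:borel}

\subsection{Borel families of C*-algebras}

Let $\Omega$ be a countable set, and let $\mathcal{U}$ be the countable set
of noncommutative $*$-polynomials over $\Q(i)$, with no constant term, in
variables indexed by $\Omega$.

\begin{definition}
Let $Z$ be a standard Borel space. For $z\in Z$, let $C_z$ be a C*-algebra
generated by a tuple $c(z)=(c_j(z))_{j\in\Omega}$. We call
$(C_z,c(z))_{z\in Z}$ a \emph{Borel family} if $z\mapsto\|\pp(c(z))\|$ is
Borel for every $\pp\in\mathcal{U}$.
\end{definition}

Such a family amounts to a Borel map from $Z$ to the standard Borel space
$\Xi\subseteq\mathbb{R}^{\mathcal{U}}$ of separable C*-algebras introduced
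in \cite{FTT1}.

\subsection{Borel selection of isomorphisms}

We use two facts from descriptive set theory. First, if an equivalence
relation on a Polish space has closed classes, and the saturation of every
open set is Borel, then some Borel set meets each class exactly once
\cite[Theorem 12.16]{Ke}. Second, an injective Borel map between standard
Borel spaces has Borel range and Borel inverse \cite[Corollary 15.2]{Ke}.

\begin{lemma}\label{lem:selection}
Let $(C_z,c(z))_{z\in Z}$ be a Borel family of C*-algebras, each isomorphic
to $C$. Let $\beta_z\in\Aut(C_z)$, and suppose that there is a map
$\tau\colon\Omega\to\Omega$ with $\beta_z(c_j(z))=c_{\tau(j)}(z)$ for all
$j$ and $z$. Then there is a Borel map $z\mapsto\alpha_z\in\Aut(C)$ such
that $(C,\alpha_z)\cong(C_z,\beta_z)$ for all $z$.
\end{lemma}

\begin{proof}
The tuples that generate $C$ form a $G_\delta$, hence Polish, subspace $Y$
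of $C^\Omega$. Consider the continuous map
\[
\Phi\colon Y\to\mathbb{R}^{\mathcal{U}},\qquad
\Phi(y)=(\|\pp(y)\|)_{\pp\in\mathcal{U}}.
\]
If $\Phi(y)=\Phi(y')$, then $\pp(y)\mapsto\pp(y')$ extends to an
automorphism of $C$. So the fibers of $\Phi$ are the orbits of $\Aut(C)$,
which acts on $Y$ by homeomorphisms. In particular, orbits are closed and
saturations of open sets are open. Let $T\subseteq Y$ be a Borel set
meeting each orbit once. Since $C_z\cong C$, we may define
\[
y(z)=(\Phi|_T)^{-1}\big((\|\pp(c(z))\|)_{\pp\in\mathcal{U}}\big).
\]
This is a Borel function of $z$, and $c_j(z)\mapsto y_j(z)$ extends to an
isomorphism $\varphi_z\colon C_z\to C$. Put
$\alpha_z=\varphi_z\circ\beta_z\circ\varphi_z^{-1}$.

Given $a\in C$, let $\pp_{m,z}$ be the first polynomial, in a fixed
enumeration of $\mathcal{U}$, with $\|a-\pp_{m,z}(y(z))\|<2^{-m}$. Then
\[
\alpha_z(a)=\lim_{m\to\infty}\pp_{m,z}\big((y_{\tau(j)}(z))_{j\in\Omega}\big)
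\]
is a Borel function of $z$. The evaluation maps generate the Borel
structure of $\Aut(C)$, so $z\mapsto\alpha_z$ is Borel.
\end{proof}

\section{Coding graphs by abelian groups}\label{sec:groups}

\subsection{Invariant subspaces that avoid a basis}

Laskowski and Ulrich \cite{LU1,LU2} obtain a statement like the next one,
over one ring at a time, from a Fra\"iss\'e limit. We need one group which
serves all fields at once, and we build it by one-point extensions.

\begin{lemma}\label{lem:basis}
There are a countable set $X$, a surjection $\pi\colon X\to\omega^2$, and a
group $H$ of permutations of $X$ with the following properties.
\begin{enumerate}
\item For every permutation $\sigma$ of $\omega^2$ there is $h\in H$ with
$\pi\circ h=\sigma\circ\pi$.
\item For every field $k$, every $v\in kX$ with $|\supp v|\geq2$ lies in an
$H$-invariant subspace of $kX$ which is disjoint from $X$.
\end{enumerate}
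\end{lemma}

\begin{proof}
Let $X=\{x_0,x_1,\dots\}$ and $X_m=\{x_0,\dots,x_m\}$. By recursion on $m$
we define $\pi(x_m)$ and a partial injection $f_m$ of $X_m$, writing
$\PP_m=\{f_j,f_j^{-1}: j\leq m\}$. Enumerate all triples $(f,x,d)$ where
$f$ is a finite partial injection of $X$, $x\in X\setminus\dom f$, and
$d\in\omega^2$. Put $f_0=\varnothing$ and $\pi(x_0)=(0,0)$. At step
$m\geq1$, take the first unused triple with $f\in\PP_{m-1}$ and
$x\in X_{m-1}$, and put
\[
f_m=f\cup\{(x,x_m)\},\qquad \pi(x_m)=d.
\]
There is always such a triple, since every $(\varnothing,x_0,d)$ qualifies.
Let $\PP=\bigcup_m\PP_m$. Every triple with $f\in\PP$ is eventually used,
and in particular $\pi$ is onto. Let $H$ be generated by the permutations
of $X$ which are increasing unions of members of $\PP$.

(1). Suppose that $f\in\PP$ satisfies $\pi\circ f=\sigma\circ\pi$ on its
domain. Preserving these two conditions, we can add any new point $x$ to
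its domain, using the triple $(f,x,\sigma\pi(x))$, or to its range, using
$(f^{-1},x,\sigma^{-1}\pi(x))$. Going back and forth from $\varnothing$
produces $h$.

(2). Extend each $f\in\PP$ linearly to the span of its domain. Say that a
subspace $U$ is \emph{closed} under $f$ if $f(u)\in U$ whenever $u\in U$
and $f(u)$ is defined. Call $U\subseteq kX_m$ \emph{$m$-good} if it is
disjoint from $X$ and closed under all members of $\PP_m$.

We claim that every $(m-1)$-good subspace $U$ is contained in an $m$-good
one. Write $f_m=f\cup\{(x,x_m)\}$ as above. If $U$ contains no vector $x-w$
with $w$ in the span of $\dom f$, then on $U$ the maps $f_m^{\pm1}$ are
defined only where $f^{\pm1}$ are, and $U$ itself is $m$-good. Otherwise,
choose such a vector $x-w\in U$ and put
\[
U'=U+k\,(x_m-f(w)).
\]
Then $U'\cap kX_{m-1}=U$, so $U'$ is closed under $\PP_{m-1}$ and disjoint
from $X_{m-1}$. A vector of $U'$ at which $f_m$ is defined is the sum of a
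multiple of $x-w$ and a vector of $U$ at which $f$ is defined. Since
$f_m(x-w)=x_m-f(w)$, it follows that $U'$ is closed under $f_m$. Exchanging
the roles of $x-w$ and $x_m-f(w)$ shows that it is closed under $f_m^{-1}$.
Finally, $x_m\in U'$ would give $f(w)\in U$, hence $w\in U$, and hence
$x\in U$, which is false. This proves the claim.

By the claim and a union, every $m$-good subspace lies in a subspace which
is disjoint from $X$ and closed under $\PP$, and is therefore
$H$-invariant.

Among the vectors obtained from $v$ by applying finitely many members of
$\PP$, choose $v'\in kX_m$ with $m$ least. Then $x_m\in\supp v'$ and
$|\supp v'|\geq2$. The only member of $\PP_m$ with $x_m$ in its domain is
$f_m^{-1}$, and it is not defined at $v'$, by minimality of $m$. So the
line $kv'$ is $m$-good. Any subspace which contains $v'$ and is closed
under $\PP$ also contains $v$, and (2) follows.
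\end{proof}

\subsection{The group associated with a graph}\label{subsec:group}

Fix $X$, $\pi$ and $H$ as in Lemma~\ref{lem:basis}. A graph $\Gamma$ gives
two equivalence relations on $X$. Let $x\sim_0^\Gamma x'$ if $\pi(x)$ and
$\pi(x')$ have the same first coordinate. Let $x\sim_1^\Gamma x'$ if
$\pi(x)=\pi(x')$, or if $\pi(x)=(i,j)$ and $\pi(x')=(j,i)$ with $i$ and $j$
adjacent in $\Gamma$. The structure $(X,\sim_0^\Gamma,\sim_1^\Gamma)$
determines $\Gamma$ up to isomorphism: the vertices are the
$\sim_0^\Gamma$-classes, and two distinct classes are adjacent exactly when
they contain $\sim_1^\Gamma$-equivalent points.

There are infinitely many primes $q\equiv1\pmod n$. For each of them, fix a
ring homomorphism $\rho_q\colon\Lambda\to\F_q$ by sending $\zeta$ to an
element of multiplicative order $n$. We also write $\rho_q$ for the induced
map $\Lambda X\to\F_qX$. A nonzero $a\in\Lambda$ is algebraic, so it
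divides a nonzero integer in $\Lambda$. Hence $\rho_q(a)\neq0$ for all but
finitely many $q$. We can therefore choose pairwise disjoint infinite sets
of such primes,
\[
Q_0,\qquad Q_1,\qquad Q_v\quad(v\in\Lambda X,\ |\supp v|\geq2),
\]
in such a way that $\supp\rho_q(v)=\supp v$ for $q\in Q_v$. Let $Q$ be
their union. For $q\in Q$, define a subspace $U_q^\Gamma\subseteq\F_qX$ as
follows.
\begin{itemize}
\item If $q\in Q_i$ with $i\in\{0,1\}$, it consists of the vectors whose
coefficients add up to zero on each $\sim_i^\Gamma$-class.
\item If $q\in Q_v$, it is an $H$-invariant subspace which contains
$\rho_q(v)$ and is disjoint from $X$, chosen independently of $\Gamma$.
\end{itemize}
Let $L_q^\Gamma\subseteq\Z X$ be the preimage of $U_q^\Gamma$. Whether a
given $b\in\Z X$ lies in $L_q^\Gamma$ depends only on a finite part of
$\Gamma$.

\begin{definition}
Let $M_\Gamma$ be the abelian group with generators and relators
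\[
I_\Gamma=X\sqcup\{y_{q,b}: q\in Q,\ b\in L_q^\Gamma\},\qquad
J_\Gamma=\{q\,y_{q,b}-b: q\in Q,\ b\in L_q^\Gamma\}.
\]
\end{definition}

The relators are linearly independent in $\Z I_\Gamma$, since each involves
a generator which occurs in no other.

\begin{proposition}\label{prop:groups}
Let $\Gamma$ and $\Delta$ be graphs.
\begin{enumerate}
\item If $\Gamma\cong\Delta$, then some bijection $I_\Gamma\to I_\Delta$
carries $J_\Gamma$ onto $J_\Delta$.
\item If $\Lambda\otimes M_\Gamma\cong\Lambda\otimes M_\Delta$ as
$\Lambda$-modules, then $\Gamma\cong\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Given an isomorphism $\sigma\colon\Gamma\to\Delta$, lift
$\sigma\times\sigma$ to $h\in H$. Then $h$ carries $\sim_i^\Gamma$ onto
$\sim_i^\Delta$, so $h(L_q^\Gamma)=L_q^\Delta$ for every $q\in Q$. Send $x$
to $h(x)$ and $y_{q,b}$ to $y_{q,h(b)}$.

(2). Write $N_\Gamma=\Lambda\otimes M_\Gamma$. The presentation shows that
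$\Q\otimes N_\Gamma=\Q(\zeta)X$. Thus $\Lambda X$ is a submodule of
$N_\Gamma$, and every element of $N_\Gamma$ has a positive integer multiple
in $\Lambda X$.

For $q\in Q$, say that an element of $N_\Gamma$ \emph{vanishes at $q$} if
its image in $\F_q\otimes_\Lambda N_\Gamma=M_\Gamma/qM_\Gamma$ is zero,
where $\Lambda$ acts on $\F_q$ through $\rho_q$. Module isomorphisms
preserve this property. Modulo $q$, the relators belonging to primes
$q'\neq q$ just eliminate the generators $y_{q',b}$, and those belonging to
$q$ say that $b=0$ for $b\in L_q^\Gamma$. So $M_\Gamma/qM_\Gamma$ is the
direct sum of $\F_qX/U_q^\Gamma$ and the vector space with basis
$(y_{q,b})_b$. Consequently,
\begin{equation}\label{eq:vanish}
v\in\Lambda X\text{ vanishes at }q\text{ in }N_\Gamma
\quad\Longleftrightarrow\quad \rho_q(v)\in U_q^\Gamma.
\end{equation}

Now let $\theta\colon N_\Gamma\to N_\Delta$ be an isomorphism. For
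$x\in X$, choose an integer $c_x\geq1$ such that $v=\theta(c_xx)$ lies in
$\Lambda X$. Suppose that $|\supp v|\geq2$, and pick $q\in Q_v$ not
dividing $c_x$. Then $v$ vanishes at $q$, hence so does $c_xx$, and
\eqref{eq:vanish} gives $x\in U_q^\Gamma$. This is a contradiction.
Therefore
\[
\theta(c_xx)=a_x\,g(x)\qquad\text{with }a_x\in\Lambda\setminus\{0\}
\text{ and }g(x)\in X.
\]
Since $\theta$ induces a linear automorphism of $\Q(\zeta)X$, the map $g$
is a permutation of $X$, and the same construction applied to $\theta^{-1}$
yields $g^{-1}$.

Suppose that $x\sim_i^\Gamma x'$, and pick $q\in Q_i$ with
$\rho_q(c_{x'}a_x)\neq0$. As $x-x'$ vanishes at $q$, so does
\[
\theta\big(c_xc_{x'}(x-x')\big)=c_{x'}a_x\,g(x)-c_xa_{x'}\,g(x').
\]
By \eqref{eq:vanish}, the reduced coefficients of this vector add up to
zero on the $\sim_i^\Delta$-class of $g(x)$. This forces
$g(x)\sim_i^\Delta g(x')$. By symmetry, $g$ is an isomorphism from
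$(X,\sim_0^\Gamma,\sim_1^\Gamma)$ to $(X,\sim_0^\Delta,\sim_1^\Delta)$, and
so $\Gamma\cong\Delta$.
\end{proof}

\section{Kirchberg algebras from presentations}\label{sec:kirchberg}

\subsection{Background on Kirchberg algebras and graph algebras}

By a \emph{UCT Kirchberg algebra} we mean a separable, nuclear, simple,
purely infinite C*-algebra satisfying the UCT. This class is closed under
nonzero corners, tensor products, and unital inductive limits of sequences;
see \cite{Ro}. The Kirchberg--Phillips theorem \cite[Theorem 4.2.4]{Ph}
says that its unital members are classified by $(K_0,[1],K_1)$. In
particular, a unital member with zero $K$-theory is isomorphic to $\OO_2$.
The K\"unneth formula \cite{Sc} says that the product map
$K_*(A)\otimes K_*(B)\to K_*(A\otimes B)$ is an isomorphism when $A$ and
$B$ are separable and nuclear, $B$ satisfies the UCT, and $K_*(B)$ is
torsion free.

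Let $E$ be a countable directed graph. A vertex is \emph{regular} if it
emits a finite, nonzero number of edges. The algebra $C^*(E)$ is
universally generated by orthogonal projections $p_v$, one for each vertex,
and partial isometries $s_e$ with orthogonal ranges, one for each edge,
subject to the following relations. If $e$ goes from $v$ to $v'$, then
$s_e^*s_e=p_{v'}$ and $s_es_e^*\leq p_v$. If $v$ is regular, then
$p_v=\sum s_es_e^*$, summed over the edges leaving $v$. The elements
$s_\mu s_\lambda^*$, for finite paths $\mu$ and $\lambda$, span a dense
subspace. We need two standard facts.
\begin{enumerate}
\item[(G1)] If $E$ is strongly connected and some vertex emits at least two
edges, then $C^*(E)$ is a UCT Kirchberg algebra. See
\cite[Theorem 2.11 and Corollaries 2.14, 2.15]{DT1} and
\cite[Remark 4.3]{Ra}.
\item[(G2)] $K_0(C^*(E))$ and $K_1(C^*(E))$ are the cokernel and the kernel
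of the map
\[
\Z\{\text{regular vertices}\}\to\Z\{\text{vertices}\},\qquad
v\mapsto -v+\sum_{e\colon v\to v'}v'.
\]
See \cite[Theorem 3.1]{DT2}.
\end{enumerate}

\subsection{The algebra associated with a graph}

We first remove the negative coefficients from the presentation of
$M_\Gamma$. Add a generator $o$ with the relator $o$. For each
$i\in I_\Gamma$, add a generator $\bar\imath$ with the relator
$i+\bar\imath$. In the old relators, replace each term $-c\,i$ with $c>0$
by $c\,\bar\imath$. This changes an old relator only by a combination of
the new ones. Hence the resulting pair $(I_\Gamma^+,J_\Gamma^+)$ presents
$M_\Gamma$, and its relators are still linearly independent.

\begin{definition}
Let $E_\Gamma$ be the directed graph with vertex set
$I_\Gamma^+\sqcup(J_\Gamma^+\times\omega)$ and with
\begin{itemize}
\item one edge from each $i\in I_\Gamma^+$ to every vertex;
\item one loop at each $(r,m)$, and one edge from $(r,m+1)$ to $(r,m)$;
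\item $r_i$ edges from $(r,0)$ to $i$, where $r=\sum_i r_i\,i$.
\end{itemize}
Put $A_\Gamma=p_oC^*(E_\Gamma)p_o$.
\end{definition}

\begin{proposition}\label{prop:algebras}
The algebras $A_\Gamma$ have the following properties.
\begin{enumerate}
\item $A_\Gamma$ is a unital UCT Kirchberg algebra with
$K_0(A_\Gamma)\cong M_\Gamma$ and $K_1(A_\Gamma)=0$.
\item If $\Gamma\cong\Delta$, then $A_\Gamma\cong A_\Delta$.
\item There are elements $a_j(\Gamma)\in A_\Gamma$, indexed by a fixed
countable set, such that for every C*-algebra $D$ with a countable dense
subset $D_0$, the algebras $A_\Gamma\otimes D$ with the generators
$a_j(\Gamma)\otimes d$, for $d\in D_0$, form a Borel family.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). No relator is zero, so from every vertex there is a path to
$I_\Gamma^+$. Thus $E_\Gamma$ is strongly connected, (G1) applies, and
$A_\Gamma$ is a full corner. The regular vertices are the pairs $(r,m)$.
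The map in (G2) sends $(r,0)$ to $r$ and $(r,m+1)$ to $(r,m)$. It is
therefore injective, with cokernel
$\Z I_\Gamma^+/\langle J_\Gamma^+\rangle\cong M_\Gamma$.

(2). The bijection in Proposition~\ref{prop:groups}(1) induces an
isomorphism $E_\Gamma\to E_\Delta$ which fixes $o$.

(3). Let $E$ be the directed graph obtained by using $\Z X$ in place of
every $L_q^\Gamma$. Each $E_\Gamma$ is a subgraph of $E$, and a given
finite path of $E$ lies in $E_\Gamma$ for a clopen set of $\Gamma$. Let $W$
be the set of finite paths of $E$ ending at $o$, including the path of
length zero. For the vertices $v$ and edges $e$ of $E$, define operators on
$\ell^2(W)$ by
\begin{align*}
p_v^\Gamma\delta_\mu&=\delta_\mu
 &&\text{if $\mu$ is a path of $E_\Gamma$ starting at $v$},\\
s_e^\Gamma\delta_\mu&=\delta_{e\mu}
 &&\text{if $e\mu$ is a path of $E_\Gamma$},
\end{align*}
and by zero on all other basis vectors. They satisfy the relations of
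$C^*(E_\Gamma)$. Indeed, $o$ is not regular, so every path from a regular
vertex to $o$ has a first edge. The resulting representation is nonzero,
hence faithful by simplicity.

Take for the $a_j(\Gamma)$ the operators
$s_\mu^\Gamma(s_\lambda^\Gamma)^*$, where $\mu$ and $\lambda$ are finite
paths of $E$ starting at $o$. They span a dense subspace of $A_\Gamma$.
They and their adjoints are contractions whose values at each basis vector
are locally constant in $\Gamma$. If $D$ is faithfully represented, then
any $*$-polynomial in the operators $a_j(\Gamma)\otimes d$ is therefore a
strongly continuous function of $\Gamma$. Its norm is lower semicontinuous,
and hence Borel.
\end{proof}

\section{Automorphisms of \texorpdfstring{$\OO_2$}{O2} of finite order}
\label{sec:main}

\subsection{An invariant of cocycle conjugacy}

Let $C$ be a simple unital C*-algebra, and let $\alpha\in\Aut(C)$ satisfy
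$\alpha^n=\id$. The crossed product $C\rtimes_\alpha\Z_n$ consists of the
sums $\sum_{l\in\Z_n}c_lw^l$ with uniquely determined $c_l\in C$, where
$w=w_\alpha$ is a unitary with $w^n=1$ and $wcw^*=\alpha(c)$. The dual
automorphism $\hat\alpha$ fixes $C$ and sends $w$ to $\zeta w$. Let a
variable $t$ act on $K_0(C\rtimes_\alpha\Z_n)$ as $\hat\alpha_*$ and on
$\Lambda$ as $\zeta$, and define the $\Lambda$-module
\[
K(\alpha)=\Lambda\otimes_{\Z[t]}K_0(C\rtimes_\alpha\Z_n).
\]

\begin{lemma}\label{lem:invariant}
If $\alpha,\beta\in\Aut(C)$ are cocycle conjugate and
$\alpha^n=\beta^n=\id$, then $K(\alpha)\cong K(\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\beta=\Ad(v)\circ\alpha$. The unitary $(vw_\alpha)^n$
belongs to $C$ and implements $\beta^n=\id$, so it is a scalar. After
multiplying $v$ by a scalar, we have $(vw_\alpha)^n=1$. Then
$\sum c_lw_\beta^l\mapsto\sum c_l(vw_\alpha)^l$ is an isomorphism of the
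crossed products which intertwines $\hat\beta$ and $\hat\alpha$.
\end{proof}

The rescaling also shows that it makes no difference whether cocycle
conjugacy is understood for automorphisms or for the associated actions of
$\Z_n$.

\subsection{The model action}

An automorphism $\alpha$ of order $n$ of $C$ is \emph{approximately
representable} \cite{Iz} if there are unitaries $u_m\in C$ with
$u_m^n\to1$, $\alpha(u_m)-u_m\to0$, and $u_mcu_m^*\to\alpha(c)$ for all
$c\in C$.

Let $s_1,s_2,\dots$ be the generating isometries of $\OO_\infty$, and put
\[
B=(1-s_1s_1^*)\OO_\infty(1-s_1s_1^*),\qquad e=s_2s_2^*\in B.
\]
Then $B$ is a unital UCT Kirchberg algebra, usually denoted by
$\OO_\infty^{st}$. The class $[e]$ generates $K_0(B)\cong\Z$, while
$[1_B]=0$ and $K_1(B)=0$. Define
\[
u=e+\zeta(1_B-e),\qquad
\nu=\bigotimes_{m=1}^\infty\Ad(u)\in\Aut(B^{\otimes\infty}).
\]
For $n=2$ this is Izumi's action, and the following computation extends
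\cite[Lemma 4.7]{Iz}.

\begin{proposition}\label{prop:model}
Let $A$ be a unital UCT Kirchberg algebra. Then
$A\otimes B^{\otimes\infty}\cong\OO_2$, the automorphism
$\beta=\id_A\otimes\nu$ has order $n$ and is approximately representable,
and $K(\beta)\cong\Lambda\otimes K_0(A)$.
\end{proposition}

\begin{proof}
Put $C_m=A\otimes B^{\otimes m}$ and $C=A\otimes B^{\otimes\infty}$. By the
K\"unneth formula, $c\mapsto c\otimes e$ induces an isomorphism
$K_*(C_m)\to K_*(C_{m+1})$. We use these maps to identify every $K_*(C_m)$
with $K_*(A)$. Then $c\mapsto c\otimes(1-e)$ induces $-\id$, and the
inclusion $c\mapsto c\otimes1$ induces zero. So $C$ is a unital UCT
Kirchberg algebra with zero $K$-theory, and $C\cong\OO_2$.

We have $u^n=1$, and $u^l$ is not central for $0<l<n$, so $\beta$ has order
$n$. The unitary $u_m=1_A\otimes u^{\otimes m}$ satisfies $u_m^n=1$, is
fixed by $\beta$, and implements $\beta$ on $C_m$. Thus $\beta$ is
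approximately representable.

The algebra $C\rtimes_\beta\Z_n$ is the inductive limit of its subalgebras
$C_m\rtimes_\beta\Z_n$. In the $m$-th of these, $z_m=u_m^*w$ is a central
unitary with $z_m^n=1$. Its spectral projections give a decomposition into
$n$ copies of $C_m$:
\[
C_m\rtimes_\beta\Z_n=\bigoplus_{j\in\Z_n}C_m\chi_{m,j},\qquad
\chi_{m,j}=\frac1n\sum_{l\in\Z_n}(\zeta^jz_m)^l.
\]
Since $\hat\beta(\chi_{m,j})=\chi_{m,j+1}$, we get an isomorphism of
$\Z[t]$-modules
\[
K_0(C_m\rtimes_\beta\Z_n)\cong\big(\Z[t]/(t^n-1)\big)\otimes K_0(A),
\]
under which the $j$-th summand corresponds to $t^j\otimes K_0(A)$. From
$z_m=(1_{C_m}\otimes u)z_{m+1}$ we obtain
\[
c\,\chi_{m,j}=(c\otimes e)\,\chi_{m+1,j}+(c\otimes(1-e))\,\chi_{m+1,j+1}
\qquad(c\in C_m).
\]
Hence the connecting maps on $K_0$ are multiplication by $1-t$. Tensor
products commute with inductive limits, so $K(\beta)$ is the limit of
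copies of $\Lambda\otimes K_0(A)$ under multiplication by $1-\zeta$. These
maps are isomorphisms, because $1-\zeta$ is a unit of $\Lambda$.
\end{proof}

\subsection{The reduction}

As in \cite{GL}, let $D_n$ be the tensor product of $B$ with the UHF
algebra of type $n^\infty$. Its invariant is $(\Z[1/n],0,0)$, so
$D_n\otimes D_n\cong D_n$. Thus $A_\Gamma\otimes D_n$ is a $D_n$-absorbing
unital UCT Kirchberg algebra with $K_0$-group $\Z[1/n]\otimes M_\Gamma$ and
trivial $K_1$-group. These algebras form a Borel family by
Proposition~\ref{prop:algebras}(3).

\begin{theorem}\label{thm:main}
Let $n\geq2$. There is a Borel map $\Gamma\mapsto\alpha_\Gamma$ from graphs
to approximately representable automorphisms of $\OO_2$ of order $n$ such
that the following are equivalent for all graphs $\Gamma$ and $\Delta$:
\begin{enumerate}
\item $\Gamma\cong\Delta$;
\item $\alpha_\Gamma$ and $\alpha_\Delta$ are conjugate;
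\item $\alpha_\Gamma$ and $\alpha_\Delta$ are cocycle conjugate;
\item $A_\Gamma\otimes D_n\cong A_\Delta\otimes D_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:algebras}(3) to $D=B^{\otimes\infty}$ and a
countable dense $\nu$-invariant set $D_0$. By Proposition~\ref{prop:model},
all members of the resulting Borel family are isomorphic to $\OO_2$. The
automorphism $\id\otimes\nu$ sends the generator with index $(j,d)$ to the
one with index $(j,\nu(d))$. Lemma~\ref{lem:selection} now gives a Borel
map $\Gamma\mapsto\alpha_\Gamma$ with
\[
(\OO_2,\alpha_\Gamma)\cong
(A_\Gamma\otimes B^{\otimes\infty},\id\otimes\nu).
\]
By Proposition~\ref{prop:model}, $\alpha_\Gamma$ is approximately
representable of order $n$, and
$K(\alpha_\Gamma)\cong\Lambda\otimes M_\Gamma$.

Condition (1) implies $A_\Gamma\cong A_\Delta$, and hence (2) and (4).
Clearly (2) implies (3). Each of (3) and (4) yields a module isomorphism
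$\Lambda\otimes M_\Gamma\cong\Lambda\otimes M_\Delta$: for (3) use
Lemma~\ref{lem:invariant}, and for (4) tensor the $K_0$-groups with
$\Lambda$. Proposition~\ref{prop:groups}(2) then gives (1).
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\geq2$, and let $F$ be one of the following relations:
\begin{itemize}
\item conjugacy or cocycle conjugacy on $\Aut(\OO_2)$, on the automorphisms
of order $n$, or on the approximately representable automorphisms of order
$n$;
\item isomorphism of unital Kirchberg algebras, possibly restricted by any
of the conditions of satisfying the UCT, having trivial $K_1$-group, and
absorbing $D_n$.
\end{itemize}
Then $F$ is Borel complete and is a complete analytic set. In particular,
$F$ is not Borel. Every Borel isomorphism relation of countable structures
is Borel reducible to $F$, and $F$ is not Borel reducible to any Borel
equivalence relation.
\end{corollary}

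\begin{proof}
Isomorphism of graphs is Borel complete and complete analytic \cite{FS},
and it is Borel reducible to $F$ by Theorem~\ref{thm:main}. A relation
which is Borel reducible to a Borel one is itself Borel. So it only remains
to observe that $F$ is analytic.

Conjugacy and cocycle conjugacy are projections of closed subsets of
$\Aut(\OO_2)^3$ and $\Aut(\OO_2)^3\times U(\OO_2)$, and the two subclasses
of $\Aut(\OO_2)$ are $G_\delta$. In the space $\Xi$, isomorphism is
analytic, and so are the conditions of being unital, simple and nuclear,
and of absorbing $\OO_\infty$ or $D_n$ \cite{FTT1}. (For the algebras in
question, absorbing $\OO_\infty$ is equivalent to pure infiniteness
\cite{Ro}.) The condition $K_1=0$ is Borel by \cite{FTT2}, and the UCT is
an analytic condition by \cite[Theorem 3.27]{PST}.
\end{proof}

\section{Concluding remarks}

For $n=2$ the ring $\Lambda$ is $\Z[1/2]$, and the dual automorphism can be
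ignored. For an odd prime $n=p$, the proof of Proposition~\ref{prop:model}
shows that the $K_0$-group of the crossed product is a sum of $p-1$ copies
of $\Z[1/p]\otimes K_0(A)$. This agrees with the model actions of Barlak
and Szab\'o \cite{BS}, whereas the April 2014 version of \cite{GL} states a
single copy for all $p$. The multiplicity is our reason for proving
Proposition~\ref{prop:groups}(2) over $\Lambda$. Modules over this ring
also appear in Meyer's classification of actions of $\Z_p$ on $\OO_2$ in
the equivariant bootstrap class \cite{Me}.

The groups $M_\Gamma$ have torsion. This does no harm, and allowing it
gives presentations which have independent relators and are respected by
isomorphisms of graphs. The first property makes $K_1(A_\Gamma)$ vanish.
The second means that the conjugacies in Theorem~\ref{thm:main} come from
isomorphisms of directed graphs. For the automorphisms, the
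Kirchberg--Phillips theorem therefore serves only to recognize $\OO_2$, and
no classification of actions is involved.

\begin{thebibliography}{99}

\bibitem{BS} S.~Barlak and G.~Szab\'o, \emph{Rokhlin actions of finite
groups on UHF-absorbing C*-algebras}, Trans. Amer. Math. Soc. \textbf{369}
(2017), 833--859.

\bibitem{CHT} G.~Crittenden and M.~Harrison-Trainor, \emph{On the Borel
completeness of torsion-free abelian groups and a Slaman--Wehner degree
spectrum}, arXiv:2610.05451.

\bibitem{Cu} J.~Cuntz, \emph{Simple C*-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{DM} R.~Downey and A.~Montalb\'an, \emph{The isomorphism problem
for torsion-free abelian groups is analytic complete}, J. Algebra
\textbf{320} (2008), 2291--2300.

\bibitem{DT1} D.~Drinen and M.~Tomforde, \emph{The C*-algebras of arbitrary
graphs}, Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

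\bibitem{DT2} D.~Drinen and M.~Tomforde, \emph{Computing $K$-theory and Ext
for graph C*-algebras}, Illinois J. Math. \textbf{46} (2002), 81--91.

\bibitem{FTT1} I.~Farah, A.~S.~Toms, and A.~T\"ornquist, \emph{Turbulence,
orbit equivalence, and the classification of nuclear C*-algebras}, J. Reine
Angew. Math. \textbf{688} (2014), 101--146.

\bibitem{FTT2} I.~Farah, A.~S.~Toms, and A.~T\"ornquist, \emph{The
descriptive set theory of C*-algebra invariants}, Int. Math. Res. Not.
(2013), 5196--5226.

\bibitem{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory
for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989),
894--914.

\bibitem{GL} E.~Gardella and M.~Lupini, \emph{Conjugacy and cocycle
conjugacy of automorphisms of $\OO_2$ are not Borel}, arXiv:1404.3617.

\bibitem{Hj} G.~Hjorth, \emph{The isomorphism relation on countable torsion
free abelian groups}, Fund. Math. \textbf{175} (2002), 241--257.

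\bibitem{Iz} M.~Izumi, \emph{Finite group actions on C*-algebras with the
Rohlin property, I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory},
Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{LU1} M.~C.~Laskowski and D.~S.~Ulrich, \emph{A proof of the Borel
completeness of torsion free abelian groups}, arXiv:2202.07452.

\bibitem{LU2} M.~C.~Laskowski and D.~S.~Ulrich, \emph{Borel complexity of
modules}, arXiv:2209.06898.

\bibitem{Lu} M.~Lupini, \emph{The classification problem for automorphisms
of C*-algebras}, Bull. Symb. Log. \textbf{21} (2015), 402--424.

\bibitem{Me} R.~Meyer, \emph{On the classification of group actions on
C*-algebras up to equivariant KK-equivalence}, arXiv:1906.11163.

\bibitem{PS} G.~Paolini and S.~Shelah, \emph{Torsion-free abelian groups
are Borel complete}, Ann. of Math. (2) \textbf{199} (2024), 1177--1224.

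\bibitem{Ph} N.~C.~Phillips, \emph{A classification theorem for nuclear
purely infinite simple C*-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{PST} J.~Pi, M.~Szachniewicz, and M.~Tartarotti, \emph{A
game-theoretic unital classification theorem for C*-algebras},
arXiv:2601.01735.

\bibitem{Ra} I.~Raeburn, \emph{Graph algebras}, CBMS Regional Conference
Series in Mathematics, vol.~103, Amer. Math. Soc., 2005.

\bibitem{Ro} M.~R{\o}rdam, \emph{Classification of nuclear, simple
C*-algebras}, Encyclopaedia of Mathematical Sciences, vol.~126, Springer,
2002, pp.~1--145.

\bibitem{Sc} C.~Schochet, \emph{Topological methods for C*-algebras II:
geometric resolutions and the K\"unneth formula}, Pacific J. Math.
\textbf{98} (1982), 443--458.

\bibitem{Sp} J.~Spielberg, \emph{Non-cyclotomic presentations of modules
and prime-order automorphisms of Kirchberg algebras}, J. Reine Angew. Math.
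\textbf{613} (2007), 211--230.

\end{thebibliography}
\end{document}
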